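\documentclass{article}
\usepackage{amsmath,amssymb}
\def\w{\omega}
\def\D{\Delta}
\def\eps{\epsilon}
\def\HS{\mathrm{HS}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Motion in a single-scale random field -- the limit laws of long-term returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gleeson's single-scale random field model, the return on a stock is the winding angle of a stationary complex Gaussian process. Its variance is known exactly, but the existing limit theorems need a square-integrable correlation function, which excludes the correlation fitted to market data. We determine the long-lag distribution for every ergodic, mean-square differentiable field of this type, with no assumption on the decay of correlations. Diffusive returns are always asymptotically Gaussian. Super-diffusive returns are asymptotically equal to an explicit quadratic form in the field. The central limit theorem holds if and only if no single frequency band dominates the spectrum, and all the non-Gaussian limits are identified. We also find which spectral atoms make the variance grow quadratically. This answers two questions of Buckley and Feldheim, the first for all ergodic processes and the second in full.
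\end{abstract}

\section{Introduction}
Stock returns are far from Gaussian over short lags, and approach a Gaussian distribution slowly as the lag grows \cite{Gop}. Gleeson \cite{Gleeson} obtained similar behavior by treating the log-price $x(t)$ as a tracer in the velocity field
\begin{equation}
u(x,t)=f(t)\cos kx+g(t)\sin kx,
\end{equation}
where $f$ and $g$ are independent stationary Gaussian processes with covariance $\alpha^2R(t)$. When the field varies slowly the tracer follows a zero of $u$, and we take this limit as the definition of the model. Put $Z=(f+ig)/(\sqrt2\,\alpha)$. The zeros lie at $kx=\arg Z\pm\pi/2$, so the return over a lag $\D$ is $\theta(\D)/k$, where
\begin{equation}
\theta(\D)=\int_0^\D \Im\frac{Z'(t)}{Z(t)}\,dt \label{theta}
\end{equation}
is the winding angle of $Z$. We write $V(\D)=\av{\theta(\D)^2}$, so that $V/k^2$ is the squared volatility.

The main analytical results of \cite{Gleeson} are formulas for the correlation of the tracer velocity and for $V$. The approach to a Gaussian was observed there numerically, for a correlation decaying as $t^{-1/6}$. The second-order theory goes back to Rice's work on frequency noise \cite{Rice}. It was developed further by Le Doussal, Etzioni and Horovitz \cite{LEH}, who found the diffusion coefficient and gave super-diffusive examples. Buckley and Feldheim \cite{BF} made the variance formula rigorous, and proved a central limit theorem when $R$ and $R''$ are square-integrable. Aza\"{\i}s, Dalmao and Le\'on \cite{ADL} extended that theorem to less symmetric processes, but in the present model they need the same two conditions. Neither theorem applies to $R\sim t^{-1/6}$, or to any super-diffusive case.

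Buckley and Feldheim posed two problems: to find the behavior of $\theta$ when their conditions fail, particularly when $V$ is not linear, and to decide whether a spectral atom forces $V$ to be quadratic. For other functionals of strongly dependent Gaussian processes, both Gaussian and non-Gaussian limits are known under sufficient conditions such as regular variation \cite{DM,Taqqu,Slud,MN}. Gass \cite{Gass} notes that a spectral condition separating the two outcomes is missing. In this paper we find such a condition for the winding angle.

We use the spectral representation
\begin{equation}
Z(t)=\int e^{i\w t}\,dW(\w),\qquad R(t)=\av{Z(t)\overline{Z(0)}}=\int e^{i\w t}\,d\mu(\w),
\end{equation}
where $W$ is a circular complex Gaussian random measure whose control measure $\mu$ has unit mass. Our standing assumptions are
\begin{equation}
\int\w\,d\mu=0,\qquad 0<\sigma^2=\int\w^2d\mu<\infty. \label{assume}
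\end{equation}
In \cite{Gleeson} $\mu$ is symmetric, but we do not require this. The first condition is only a normalization, since shifting all frequencies adds a constant drift to $\theta$. Recall that $Z$ is ergodic exactly when $\mu$ has no atoms.

Two quantities govern the answer. For the first, divide the frequency axis into bands $I_j=[j/\D,(j+1)/\D)$, and define the \emph{effective number of bands}
\begin{equation}
\mathcal N(\D)=\frac{\sum_j m_j^2}{\max_j m_j^2},\qquad m_j=\int_{I_j}|\w|\,d\mu. \label{bands}
\end{equation}
The second compares the waves in $u$ that travel up the $x$-axis with those that travel down:
\begin{equation}
Q(\D)=\int_0^\D\left(|Y_+|^2-|Y_-|^2\right)dt,\qquad
Y_\pm(t)=\int_{\pm\w>0}|\w|^{1/2}e^{i\w t}dW. \label{Q}
\end{equation}
We prove the following statements, with limits taken as $\D\to\infty$. In (i)--(iii), the only assumption besides (\ref{assume}) is that $\mu$ has no atoms.
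\begin{itemize}
\item[(i)] If $R'\in L^2(\mathbb R)$, then $V\sim2D\D$, where
\begin{equation}
D=\int_0^\infty\frac{|R'|^2}{1-|R|^2}\,dt\in(0,\infty). \label{D}
\end{equation}
The finite-dimensional distributions of $\theta(\D s)/\sqrt{2D\D}$, $s\ge0$, converge to those of standard Brownian motion.

\item[(ii)] If $R'\notin L^2(\mathbb R)$, then $V/\D\to\infty$, and
\begin{equation}
V\sim\int_{-\D}^\D(\D-|t|)|R'(t)|^2dt,\qquad \av{(\theta-Q)^2}=o(V). \label{reduction}
\end{equation}

\item[(iii)] Along any sequence of lags tending to infinity, $\theta/\sqrt V$ converges in law to a standard Gaussian \emph{if and only if} $\mathcal N(\D)\to\infty$. Every subsequential limit has the form (\ref{limit}) below. For symmetric $\mu$, the limits that can occur are exactly the laws with characteristic function
\begin{equation}
e^{-s^2y^2/2}\prod_{j\ge1}\frac1{1+b_j^2y^2},\qquad s^2+2\sum_jb_j^2=1. \label{laws}
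\end{equation}

\item[(iv)] If atoms are allowed, then $V$ is of order $\D^2$ when $\mu$ has an atom at a nonzero frequency. In all other cases $V=o(\D^2)$, even if there is an atom at zero.
\end{itemize}
The value of $D$ is known \cite{LEH,BF}. The new part of (i) is that diffusive growth of $V$ is by itself enough for a Gaussian limit. Statements (ii) and (iii) include singular spectra, for which $R$ need not tend to zero.

The paper is arranged as follows. Section 2 expands the returns in orthogonal terms, and section 3 computes their variances and proves (iv). The diffusive case is treated in section 4. The form $Q$ is studied in section 5, and section 6 shows that it dominates all super-diffusive returns. Statement (iii) is proved in section 7. Examples follow in section 8, and section 9 discusses the results.

\section{Expansion of the returns}
By (\ref{assume}), $Z$ has a mean-square derivative, and we take a version with locally absolutely continuous paths. Since $R'(0)=0$, the variables $Z(t)$ and $Z'(t)$ are independent. Hence $\av{|Z'/Z|}<\infty$, and $Z'/Z$ is almost surely locally integrable. Solving the linear equation $Z'=(Z'/Z)Z$ gives $Z(t)=Z(0)\exp\int_0^tZ'/Z$. Thus $Z$ never vanishes, and (\ref{theta}) is the increment of its argument.

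The integrand of (\ref{theta}) has infinite variance, so it cannot be expanded directly in Wiener chaos. For this reason \cite{ADL} expands a count of crossings instead. We use a cut-off near $Z=0$ whose expansion is explicit. The Laguerre polynomials satisfy
\[
\sum_{n\ge0}L_n^{(1)}(y)w^n=(1-w)^{-2}e^{-yw/(1-w)},\qquad |w|<1.
\]
Integrate over $0<w<z$, where $z<1$, set $y=|Z|^2$, and multiply by $Z'\bar Z$:
\begin{equation}
\frac{Z'}{Z}\left(1-e^{-z|Z|^2/(1-z)}\right)=\sum_{q\ge1}z^qB_q,\qquad
B_q=\frac1qZ'\bar ZL^{(1)}_{q-1}(|Z|^2). \label{cutoff}
\end{equation}
Since $|Z|^2$ is a standard exponential variable and $\int_0^\infty yL^{(1)}_{q-1}(y)^2e^{-y}dy=q$, we have $\av{|B_q|^2}=\sigma^2/q$. The series therefore converges in mean square as well as pointwise.

In terms of Wick products \cite{Janson}, the Laguerre form of the complex Hermite polynomials reads
\[
\wick{Z^{q-1}\bar Z^q}=(-1)^{q-1}(q-1)!\,\bar ZL^{(1)}_{q-1}(|Z|^2).
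\]
As $Z'(t)$ is independent of $Z(t)$, it follows that
\begin{equation}
B_q=\frac{(-1)^{q-1}}{q!}\,\wick{Z'Z^{q-1}\bar Z^q}. \label{Bq}
\end{equation}
Define
\begin{equation}
X_q=\int_0^\D B_q(t)\,dt,\qquad \theta_q(\D)=\Im X_q. \label{thetaq}
\end{equation}
Then $\theta_q$ lies in the Wiener chaos of order $2q$, so these variables are centered and mutually orthogonal.

By (\ref{cutoff}) and dominated convergence, $\sum_qz^q\theta_q\to\theta$ in $L^1$ as $z\uparrow1$. We show in the next section that $\sum_q\av{\theta_q^2}<\infty$. The same sums then tend to $\sum_q\theta_q$ in mean square, and so
\begin{equation}
\theta=\sum_{q\ge1}\theta_q. \label{expansion}
\end{equation}
Related expansions are used for Gaussian analytic functions in \cite{ST,ZG}.

\section{Volatility}
We compute $\av{\theta_q^2}$ from the identity $(\Im X)^2=(\Re X)^2-\Re(X^2)$. In the Wick pairing of $B_q(t)$ with $B_q(s)$, each unconjugated factor at one time must be paired with a conjugated factor at the other. There are $(q!)^2$ such pairings, all of equal value. Since $R(-t)=\overline{R(t)}$ and $R'(-t)=-\overline{R'(t)}$, we find
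\begin{equation}
\av{B_q(t)B_q(s)}=-|R'(t-s)|^2|R(t-s)|^{2q-2}.
\end{equation}
The real part of $B_q$ is a mean-square derivative,
\begin{equation}
\Re B_q=\frac{(-1)^{q-1}}{2q\,q!}\,\frac{d}{dt}\wick{Z^q\bar Z^q},
\end{equation}
and $\wick{Z^q\bar Z^q}$ has covariance $(q!)^2|R|^{2q}$. Therefore
\begin{equation}
\av{\theta_q^2}=\int_{-\D}^\D(\D-|t|)|R'|^2|R|^{2q-2}dt
+\frac{R(0)^{2q}-|R(\D)|^{2q}}{2q^2}. \label{varq}
\end{equation}
This calculation starts from (\ref{Bq}) and (\ref{thetaq}), and uses neither $R(0)=1$ nor $R'(0)=0$. We will need that fact in section 4.

To sum over $q$, put
\begin{equation}
F=\sum_{q\ge1}|R'|^2|R|^{2q-2}.
\end{equation}
By (\ref{assume}), $R'(t)=\int i\w\,(e^{i\w t}-R(t))\,d\mu$, and the Cauchy--Schwarz inequality gives $|R'|^2\le\sigma^2(1-|R|^2)$. Thus $F=0$ where $|R|=1$, and elsewhere
\begin{equation}
F=\frac{|R'|^2}{1-|R|^2}\le\sigma^2. \label{Fbound}
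\end{equation}
The sum of (\ref{varq}) is therefore finite. This completes the proof of (\ref{expansion}), and gives
\begin{equation}
V(\D)=\int_{-\D}^\D(\D-|t|)F(t)\,dt+\sum_{q\ge1}\frac{1-|R(\D)|^{2q}}{2q^2}. \label{V}
\end{equation}
The last sum lies between $0$ and $\pi^2/12$. For real $R$ with $0<|R|<1$, differentiating twice gives $V''=(R'/R)'\log(1-R^2)$, which is the formula of \cite{Gleeson,LEH}. What we gain is its division (\ref{varq}) among orthogonal terms.

We can now prove (iv). For a finite complex measure $\nu$, write $\hat\nu(t)=\int e^{i\w t}d\nu$. Wiener's lemma states that
\begin{equation}
\frac1{\D^2}\int_{-\D}^\D(\D-|t|)|\hat\nu|^2dt\to\sum_\w|\nu(\{\w\})|^2.
\end{equation}
Since $|R'|^2\le F\le\sigma^2$, we obtain
\[
\sum_\w\w^2\mu(\{\w\})^2\le\liminf\frac V{\D^2}\le\limsup\frac V{\D^2}\le\sigma^2.
\]
An atom at a nonzero frequency thus gives quadratic growth.

If there is no such atom, let $a=\mu(\{0\})$, which is less than 1 because $\sigma>0$. The $m$-fold convolution of $\mu$ has mass $a^m$ at zero and no other atom. Applying Wiener's lemma to the bound $F\le m|R'|^2+\sigma^2|R|^{2m}$ gives $\limsup V/\D^2\le\sigma^2a^{2m}$ for every $m$. Hence $V=o(\D^2)$.

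The statement proposed in \cite{BF} therefore holds with exactly one exception, a lone atom at the mean frequency. An exceptional frequency also occurs for the zeros of real processes \cite{ABF}.

\section{Diffusive returns}
Suppose that $\mu$ has no atoms and $R'\in L^2$. By Plancherel's theorem, $\w\,d\mu$ has a square-integrable density. Since $\mu(\{0\})=0$, the measure $\mu$ itself has a density $\rho$, with $\w\rho\in L^2$. It follows that $|R(t)|<1$ for $t\neq0$ and that $R(t)\to0$. With (\ref{Fbound}) this makes $F$ integrable, and (\ref{V}) gives $V\sim2D\D$.

The Breuer--Major argument \cite{BM} needs $R$ and $R''$ to be square-integrable too. We reach that situation by two approximations. First, (\ref{varq}) gives
\begin{equation}
\limsup_{\D\to\infty}\frac1\D\sum_{q>m}\av{\theta_q^2}\le\int F|R|^{2m}dt, \label{tail}
\end{equation}
and the right side tends to zero as $m\to\infty$ by dominated convergence.

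Second, let $Z_M$ be the part of $Z$ with frequencies in
\[
S_M=\{\w:|\w|\le M,\ \rho(\w)\le M\}.
\]
Let $R_M$ be its covariance, and define $\theta_{q,M}$ by putting $Z_M$ into (\ref{Bq}) and (\ref{thetaq}). Conditioning on a Gaussian subspace acts on a Wick product by projecting each factor \cite[Chapter 4]{Janson}. Hence $\theta_{q,M}$ is the conditional expectation of $\theta_q$ given the restriction of $W$ to $S_M$, and
\[
\av{(\theta_q-\theta_{q,M})^2}=\av{\theta_q^2}-\av{\theta_{q,M}^2}.
\]
Both terms are given by (\ref{varq}), so
\begin{equation}
\lim_{\D\to\infty}\frac{\av{(\theta_q-\theta_{q,M})^2}}{\D}
=\int\left(|R'|^2|R|^{2q-2}-|R_M'|^2|R_M|^{2q-2}\right)dt. \label{trunc}
\end{equation}
As $M\to\infty$, we have $R_M\to R$ uniformly and $R_M'\to R'$ in $L^2$. Thus (\ref{trunc}) tends to zero. No integrability of $R$ or $R''$ has been used.

It remains to treat the finite family $\D^{-1/2}\theta_{q,M}(\D s_i)$, with $q\le m$ and with $M$ and the times $s_i$ fixed. We use the theorem of Nualart, Peccati and Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. It says that a vector of multiple Wiener integrals of fixed orders is asymptotically Gaussian if its covariance matrix converges and every nontrivial contraction of each kernel with itself tends to zero in norm.

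Different values of $q$ are orthogonal. For each $q$, the increments of $\theta_{q,M}$ are stationary, and its variance is asymptotic to $d_{q,M}\D$, where $d_{q,M}=\int|R_M'|^2|R_M|^{2q-2}dt$. The covariances therefore converge to $d_{q,M}\min(s_i,s_j)$.

For the contractions, put $c=|R_M|+|R_M'|+|R_M''|$. This function is even, bounded and square-integrable. The kernel of $\theta_{q,M}(\D)$ is a fixed finite linear combination of tensors
\[
\int_0^\D e_1(t)\otimes\cdots\otimes e_{2q}(t)\,dt,
\]
where each $e_i(t)$ represents the real or imaginary part of $Z_M(t)$ or $Z'_M(t)$. Inner products between factors at times $t$ and $s$ are bounded by $c(t-s)$. Write $c_{ij}=c(t_i-t_j)$. After normalization by $\D^{-1/2}$, the squared norm of the $r$th contraction, $1\le r\le2q-1$, is at most a constant times
\[
\D^{-2}\int_{[0,\D]^4}c_{12}^r\,c_{34}^r\,c_{13}^{2q-r}c_{24}^{2q-r}\,dt_1\cdots dt_4.
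\]
Since $c$ is bounded, we may reduce every exponent to 1 at the cost of another constant. The integral is then the trace of $\mathcal C^4$, where $\mathcal C$ is the operator on $L^2[0,\D]$ with kernel $c(t-s)$. In terms of its operator and Hilbert--Schmidt norms,
\begin{equation}
\D^{-2}\operatorname{tr}\mathcal C^4\le\D^{-2}\|\mathcal C\|^2\|\mathcal C\|_\HS^2
\le\frac{\|c\|_2^2}{\D}\left(\int_{-\D}^\D c\,dt\right)^2\to0,
\end{equation}
because $\int_{-\D}^\D c\,dt=o(\sqrt\D)$ for any $c\in L^2$.

Thus $\D^{-1/2}\sum_{q\le m}\theta_{q,M}(\D s)$ converges in finite-dimensional distributions to a Brownian motion with variance parameter $\sum_{q\le m}d_{q,M}$. Letting $M\to\infty$ and then $m\to\infty$, and using (\ref{trunc}) and (\ref{tail}), proves (i).

\section{Counter-propagating waves}
In this section $A\asymp B$ means that $A/B$ lies between two positive absolute constants. Put
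\[
K(\w)=\int_0^\D e^{i\w t}dt,\qquad\text{so that}\quad |K(\w)|\le\min(\D,2/|\w|).
\]
The first term of the expansion is $\theta_1=\int_0^\D\Im(\bar ZZ')\,dt$. Both $\theta_1$ and $Q$ are Hermitian quadratic forms in $W$, and both have mean zero by (\ref{assume}). The variance of such a form is the squared norm of its kernel in $L^2(\mu\otimes\mu)$. The kernel of $\theta_1-Q$ is $h(\w,\w')K(\w-\w')$, where
\[
h(\w,\w')=\begin{cases}
\frac12(\w+\w')-\operatorname{sgn}(\w)\sqrt{\w\w'},&\w\w'>0,\\[2pt]
\frac12(\w+\w'),&\w\w'\le0.
\end{cases}
\]
In the first case $|h|=\frac12(|\w|^{1/2}-|\w'|^{1/2})^2$, and in both cases $|h|\le\frac12|\w-\w'|$. The kernel is therefore bounded by 1, and at every lag
\begin{equation}
\av{(\theta_1-Q)^2}\le1. \label{close}
\end{equation}

For a finite positive measure $\nu$, let $G(\nu)$ be the positive operator on $L^2[0,\D]$ with kernel $\hat\nu(t-s)$. We need two estimates:
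\begin{align}
\|G(\nu)\|_\HS^2=\int_{-\D}^\D(\D-|t|)|\hat\nu|^2dt&\asymp\D^2\sum_j\nu(I_j)^2, \label{HS}\\
\|G(\nu)\|&\asymp\D\max_j\nu(I_j). \label{op}
\end{align}
The left side of (\ref{HS}) equals $\iint|K(\w-\w')|^2d\nu\,d\nu$. The lower bound follows because $|K(\w)|\ge\D/2$ for $|\w|\le1/\D$. For $\w\in I_j$ and $\w'\in I_l$ we have $|K(\w-\w')|\le6\D/(1+|j-l|)$, and Young's inequality gives the upper bound.

For (\ref{op}), let $\phi$ be a unit vector in $L^2[0,\D]$ with Fourier transform $\Phi(\w)=\int_0^\D\phi(t)e^{-i\w t}dt$. Then $(G\phi,\phi)=\int|\Phi|^2d\nu$. The choice $\phi=\D^{-1/2}e^{ijt/\D}$ gives the lower bound. For the upper bound, note that $\|\Phi\|_2^2=2\pi$ and $\|\Phi'\|_2^2\le2\pi\D^2$, so that
\[
\sum_j\sup_{I_j}|\Phi|^2\le\D\int|\Phi|^2d\w+2\int|\Phi\Phi'|\,d\w\le6\pi\D.
\]

Let $\eta_\pm$ be the restriction of $|\w|\,d\mu$ to $\pm\w>0$. The processes $Y_\pm$ are independent, and their covariance operators $G(\eta_\pm)$ have equal trace. Their Karhunen--Lo\`eve expansions give
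\begin{equation}
Q=\sum_ja_j(E_j-1), \label{diag}
\end{equation}
where the $E_j$ are independent standard exponential variables and the $a_j$ are the eigenvalues of $G(\eta_+)$ and of $-G(\eta_-)$. Each band $I_j$ carries mass from at most one of $\eta_\pm$. Hence (\ref{HS}) and (\ref{op}) yield
\begin{equation}
\av{Q^2}=\sum_ja_j^2\asymp\D^2\sum_jm_j^2,\qquad
\frac{\max_ja_j^2}{\av{Q^2}}\asymp\frac1{\mathcal N(\D)}. \label{ratio}
\end{equation}

\section{Super-diffusive returns}
If $R\to0$ and $R'\notin L^2$, the term $q=1$ clearly dominates (\ref{V}). The difficulty is that a singular spectrum can bring $|R|$ back close to 1 at arbitrarily late times. We must show that such returns are rare compared with $\int_{-\D}^{\D}|R'|^2dt$, however slowly that integral diverges.

The required fact is the following. \emph{Let $\kappa$ be a nonzero positive measure of mass at most 1 that is compactly supported, singular, and free of atoms. Then}
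\begin{equation}
\int_{-\D}^\D(\D-|t|)|\hat\kappa|^4dt=o\left(\int_{-\D}^\D(\D-|t|)|\hat\kappa|^2dt\right). \label{flat}
\end{equation}
Power savings of this kind are known for Ahlfors-regular measures \cite{DZ,CT}, but here no regularity is available. Our proof begins with the $L^2$-flattening scheme of Bourgain and Gamburd \cite{BG} and ends with a compactness argument.

We use two theorems about finite sets of integers \cite{TV}. The Balog--Szemer\'edi--Gowers theorem says that if $\|1_A*1_A\|_2^2\ge\gamma|A|^3$, then some $B\subset A$ satisfies $|B|\ge|A|/C$ and $|B+B|\le C|B|$, where $C$ depends only on $\gamma$. Freiman's theorem says that such a set $B$ lies in a progression
\begin{equation}
P=\{a+l_1h_1+\dots+l_dh_d:\ 0\le l_i<L_i\},\qquad h_i\ge0, \label{gap}
\end{equation}
where $d$ and $L_1\cdots L_d/|B|$ are bounded in terms of $C$.

Put $p_j=\kappa(I_j)$ and $S=\sum_jp_j^2$. We have $(\kappa*\kappa)(I_l)\le(p*p)_l+(p*p)_{l-1}$. If (\ref{flat}) fails, then by (\ref{HS}) there are $c>0$ and a sequence $\D_n\to\infty$ along which
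\begin{equation}
\|p*p\|_2\ge c\sqrt S.
\end{equation}
All constants in the rest of this argument are independent of $n$.

Let $A=\{j:S/M\le p_j\le MS\}$ and $\tilde p=p1_A$. The part of $p$ above $MS$ has $\ell^1$ norm at most $1/M$. The part below $S/M$ has $\ell^2$ norm at most $\sqrt{S/M}$. Young's inequality gives
\[
\|p*p-\tilde p*\tilde p\|_2\le2\left(M^{-1}+M^{-1/2}\right)\sqrt S.
\]
Fix $M$ so large that the right side is at most $c\sqrt S/2$. Since $\tilde p\le MS\,1_A$ and $|A|\le M/S$, we obtain
\[
|A|^3\ge\|1_A*1_A\|_2^2\ge\frac{c^2}{4M^4S^3}\ge\frac{c^2}{4M^7}|A|^3.
\]
Thus $|A|$ is comparable to $1/S$, and the two theorems apply. They give a set $B\subset A$, contained in a progression (\ref{gap}) of bounded dimension, such that
\begin{equation}
\sum_{j\in B}p_j\ge c_1>0,\qquad p_j\le\frac{C_1}{L_1\cdots L_d}\quad\text{for }j\in B. \label{piece}
\end{equation}

Pass to a subsequence on which $d$ is constant and each $L_i$ either is constant or tends to infinity. Then $P$ is a union of boundedly many translates of the progression formed by the directions with $L_i\to\infty$. Replace $P$ by the translate that carries the largest part of the sum in (\ref{piece}), and intersect $B$ with it. This preserves (\ref{piece}), with a smaller $c_1$. We may therefore assume that every $L_i\to\infty$, allowing $d=0$.

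Let $\kappa_n=\sum_{j\in B}p_j\delta_{j/\D_n}$. Let $U_n$ be the law of $(a+\sum_il_ih_i)/\D_n$ when the $l_i$ are independent and uniform on their ranges. By (\ref{piece}), $\kappa_n$ has mass at least $c_1$, and $\kappa_n\le C_1U_n$. All the $\kappa_n$ are supported in one compact interval $J$. If $h_i>0$, conditioning on the indices other than $l_i$ shows that
\[
\frac{c_1}{C_1}\le U_n(J)\le\frac1{L_i}+\frac{|J|\D_n}{L_ih_i}.
\]
Hence each length $L_ih_i/\D_n$ is bounded. So is $a/\D_n$, since $P/\D_n$ meets $J$.

Along a further subsequence, these lengths converge to numbers $\ell_i$, the quantity $a/\D_n$ converges to some $a_\infty$, and $\kappa_n$ converges weakly to a measure $\kappa_\infty$ of mass at least $c_1$. Then $U_n$ converges to the law $U$ of $a_\infty+\sum_i\ell_i\xi_i$, with the $\xi_i$ independent and uniform on $[0,1]$, and $\kappa_\infty\le C_1U$. Also $\kappa_n\le\sum_jp_j\delta_{j/\D_n}$, and the latter measures converge to $\kappa$, so $\kappa_\infty\le\kappa$.

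Now $U$ is either a point mass or absolutely continuous. In both cases $U$ and $\kappa$ are mutually singular, which forces $\kappa_\infty=0$. This contradiction proves (\ref{flat}).

We turn to (ii). Suppose that $\mu$ has no atoms and $R'\notin L^2$, and put
\[
V_1=\int_{-\D}^\D(\D-|t|)|R'|^2dt.
\]
Then $V_1/\D\to\infty$ by monotone convergence. By (\ref{varq}) and (\ref{close}), both $\av{\theta_1^2}$ and $\av{Q^2}$ are asymptotic to $V_1$. The remaining terms contribute
\begin{equation}
\av{(\theta-\theta_1)^2}\le\int_{-\D}^\D(\D-|t|)F|R|^2dt+1. \label{rest}
\end{equation}

Fix $0<\eps<1/6$, and split $\mu$ into its absolutely continuous and singular parts. The transform of the first part has modulus at most $\eps$ for $|t|$ greater than some $t_0$. Let $\kappa$ be the singular part restricted to $\delta\le|\w|\le1/\delta$, with $\delta$ so small that the discarded mass is at most $\eps$. This is possible because there is no atom at zero.

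If $|t|>t_0$ and $|\hat\kappa(t)|\le\eps$, then $|R|\le3\eps<1/2$, and so $F|R|^2\le12\eps^2|R'|^2$. At all other times we use (\ref{Fbound}). The integral in (\ref{rest}) is thus at most
\begin{equation}
12\eps^2V_1+2\sigma^2t_0\D+\frac{\sigma^2}{\eps^4}\int_{-\D}^\D(\D-|t|)|\hat\kappa|^4dt. \label{three}
\end{equation}
Since $\kappa(I_j)\le m_j/\delta$, equations (\ref{HS}) and (\ref{ratio}) show that $\int_{-\D}^{\D}(\D-|t|)|\hat\kappa|^2dt=O(V_1)$. By (\ref{flat}), the last term of (\ref{three}) is $o(V_1)$; it vanishes if $\kappa=0$. The middle term is also $o(V_1)$. As $\eps$ is arbitrary, $\av{(\theta-\theta_1)^2}=o(V_1)$. Together with (\ref{close}), this proves (\ref{reduction}).

\section{Limit distributions}
We now prove (iii). If $R'\in L^2$, the limit is Gaussian by (i), and we must check that $\mathcal N\to\infty$. By (\ref{varq}), (\ref{close}) and (\ref{ratio}), $\sum_jm_j^2$ is of order $1/\D$. On the other hand,
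\[
\max_jm_j^2\le\frac1\D\sup_j\int_{I_j}\w^2\rho^2d\w=o(1/\D),
\]
because $\w^2\rho^2$ is integrable. Hence $\mathcal N\to\infty$.

If $R'\notin L^2$, then by (ii) we may replace $\theta/\sqrt V$ by $Q/\av{Q^2}^{1/2}$. The limits of Gaussian quadratic forms are well understood \cite{NPoly}, and we give the short argument for our case. Normalize (\ref{diag}) so that $\sum_ja_j^2=1$, and order the coefficients by decreasing modulus, so that $|a_j|\le j^{-1/2}$. Any sequence of lags has a subsequence along which each $a_j$ converges to some $c_j$. For $p\ge3$, the $p$th cumulant $(p-1)!\sum_ja_j^p$ then tends to $(p-1)!\sum_jc_j^p$ by dominated convergence. The limiting cumulants are those of
\begin{equation}
s\,\xi+\sum_jc_j(E_j-1),\qquad s^2=1-\sum_jc_j^2, \label{limit}
\end{equation}
where $\xi$ is an independent standard Gaussian. This law has a finite moment generating function near zero, so convergence in law follows.

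The fourth cumulant of (\ref{limit}) is $6\sum_jc_j^4$. The limit is therefore Gaussian exactly when $c_1=0$. Along the original sequence, a Gaussian limit is thus equivalent to $a_1\to0$, and by (\ref{ratio}) this is equivalent to $\mathcal N\to\infty$. If $\mu$ is symmetric, then $G(\eta_+)$ and $G(\eta_-)$ have the same eigenvalues. The $c_j$ occur in pairs $\pm b_j$, which gives (\ref{laws}).

It remains to show that every law (\ref{laws}) occurs. In fact one spectrum produces all of them. The laws with $s=0$ and finitely many nonzero $b_j$ are dense in this family, since $(1+s^2y^2/2m)^{-m}\to e^{-s^2y^2/2}$. We may therefore choose finite positive vectors $b^{(n)}$, with $2\sum_j(b^{(n)}_j)^2=1$, whose laws have every member of (\ref{laws}) as a subsequential limit.

We construct a measure $\eta=\sum_n\eta_n$ on $[1,2]$, where $\eta_n=\eps_n\sum_jb_j^{(n)}\nu_{n,j}$. Here $\nu_{n,j}$ is the uniform probability measure on a short interval around $\w_{n,j}\in(1,2)$, and for each $n$ these centers are distinct. Starting from $\eps_0=1$, we make three choices at step $n$.

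First, take $\eps_n>0$ so small that $\eta_n$ has mass at most $2^{-n}\min_{i<n}\eps_i$. Second, take a lag $\D_n\ge n/\eps_n^2$ so large that
\[
\|G(\eta_1+\dots+\eta_{n-1})\|_\HS\le\eps_n\D_n/n,
\]
and that $\D_n^{-1}G(\sum_jb_j^{(n)}\delta_{\w_{n,j}})$ is within $1/n$, in Hilbert--Schmidt norm, of a self-adjoint operator with nonzero eigenvalues $b^{(n)}_j$. The former is possible because the earlier terms have bounded density, so their norm is $O(\sqrt\D)$. The latter is possible because the functions $\D^{-1/2}e^{i\w_{n,j}t}$ become orthonormal as $\D\to\infty$. Third, take the intervals so short that replacing each $\delta_{\w_{n,j}}$ by $\nu_{n,j}$ changes this operator by at most $1/n$.

At lag $\D_n$, the later terms contribute at most $2^{-n}\eps_n\D_n$, since $\|G(\nu)\|_\HS\le\D\,\nu(\mathbb R)$. Hence $G(\eta)/(\eps_n\D_n)$ is within $4/n$ of an operator with nonzero eigenvalues $b_j^{(n)}$.

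Let $\mu$ be the symmetric probability measure for which $\eta_+$ is proportional to $\eta$. Then $\av{Q^2}/\D_n\to\infty$, so $R'\notin L^2$ and (ii) applies. The Hilbert--Schmidt distance between two kernels equals the mean-square distance between the corresponding centered quadratic forms in a common white noise. The law of $\theta(\D_n)/\sqrt{V(\D_n)}$ is therefore asymptotic to the law with coefficients $b^{(n)}$. This completes the proof of (iii).

\section{Examples}
The correlation used in \cite{Gleeson}, with its time constant set to 1, and the corresponding spectral density are
\begin{equation}
R_\beta(t)=(1+t^2)^{-\beta/2}\cos(\beta\tan^{-1}t),\qquad
\rho_\beta(\w)=\frac{|\w|^{\beta-1}e^{-|\w|}}{2\Gamma(\beta)}.
\end{equation}
The theorems of \cite{BF,ADL} require $\beta>1/2$. However, $\w\rho_\beta\in L^2$ for every $\beta>0$. By (i), the long-term returns are Gaussian throughout this family, including at the fitted value $\beta=1/6$.

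The outcome changes if the same memory is attached to a cycle. Take $R(t)=R_\beta(t)\cos\w_0t$, with $\w_0>0$. For $\beta>1/2$ we are still in case (i). For $\beta=1/2$, equation (\ref{reduction}) gives $V\sim\frac12\w_0^2\D\log\D$, while $\max_jm_j$ is of order $\D^{-1/2}$. By (\ref{ratio}), $\mathcal N$ is of order $\log\D$, and the limit is Gaussian. The same reasoning gives a Gaussian limit for the example $R=J_0$ of \cite{LEH,BF}, where $V\sim(2/\pi)\D\log\D$.

For $\beta<1/2$, the density of $\eta_+$ differs from $\frac12\w_0\rho_\beta(\w-\w_0)$ by a square-integrable function. Up to a Hilbert--Schmidt error $O(\sqrt\D)$, the operator $G(\eta_+)$ is thus unitarily equivalent to the operator on $L^2[0,1]$ with kernel $\frac12\w_0\D R_\beta(\D(t-s))$. Now $\D^\beta R_\beta(\D t)$ converges to $\cos(\pi\beta/2)|t|^{-\beta}$, and its modulus is at most $|t|^{-\beta}$. After division by $\D^{1-\beta}$, the kernel therefore converges in $L^2([0,1]^2)$. This gives
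\begin{equation}
V\sim\frac{\w_0^2\cos^2(\pi\beta/2)}{2(1-\beta)(1-2\beta)}\,\D^{2-2\beta}
\end{equation}
and
\begin{equation}
\av{e^{iy\theta/\sqrt V}}\to\prod_j\left[1+\tfrac12(1-\beta)(1-2\beta)\gamma_j^2y^2\right]^{-1},
\end{equation}
where the $\gamma_j$ are the eigenvalues of the kernel $|t-s|^{-\beta}$ on $[0,1]$. This non-Gaussian limit is a symmetric relative of the Rosenblatt distribution.

A power-law excess of volatility does not by itself prevent a Gaussian limit. Let $\mu$ be the middle-thirds Cantor measure on $[-\frac12,\frac12]$. Its correlation $R(t)=\prod_{n\ge1}\cos(3^{-n}t)$ does not tend to zero. With $d=\log2/\log3$, each $m_j$ is $O(\D^{-d})$, only $O(\D^d)$ of them are nonzero, and their sum is constant. Hence $\sum_jm_j^2$ is of order $\D^{-d}$ and $\mathcal N\to\infty$. The variance is of order $\D^{2-d}$, and the returns are asymptotically Gaussian.

\section{Conclusion}
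We have extended the exact theory of the single-scale model from the variance of returns to their long-lag distribution. In the order of the Introduction, the results are as follows.
\begin{itemize}
\item[(i)] In an ergodic field, diffusive volatility always implies a Gaussian limit. This proves the convergence seen numerically in \cite{Gleeson}.
\item[(ii)] In every other ergodic field, the return is to leading order the difference between the integrated intensities of two counter-propagating wave trains.
\item[(iii)] The limit is Gaussian exactly when the effective number of bands diverges. The laws (\ref{laws}) have exponential or lighter tails, and kurtosis $3+12\sum_jb_j^4\le6$. No ergodic choice of $R$ in the model of \cite{Gleeson} can therefore give the normalized returns a limit law with power-law tails.
\item[(iv)] Ballistic growth of the volatility occurs exactly when there is a spectral line away from the mean frequency.
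\end{itemize}

Several questions are not settled here:
\begin{itemize}
\item[(a)] The convergence in (i) is of finite-dimensional distributions. We have not proved tightness of the paths, or a rate of convergence.
\item[(b)] For spectra with atoms we have decided when the variance is quadratic, but have not classified the limit laws.
\item[(c)] Our tracer follows a zero of a single-scale field exactly. If it relaxes at a finite rate, or if the field has many scales, it can jump between zeros, and the expansion (\ref{expansion}) no longer describes its motion.
\end{itemize}

\end{document}
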